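# Exact fractal geometry of the local Chern marker in a dirty topological crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of disordered Chern insulators show that, near the transition to a normal insulator, the local Chern marker breaks into irregular islands whose exponents resemble those of percolation. We turn this observation into a theorem for a family of solvable Chern alloys, at zero temperature and in infinite volume. For a large but fixed grain size, the islands become critical exactly at the topological transition, with hull dimension $7/4$, volume dimension $91/48$ and anomalous dimension $5/24$. The islands do not, however, account for the change of the Chern number. The distribution of the marker is continuous across the transition, although its mean jumps by one. The jump resides on a second fractal, formed by the large domain walls, where the marker is unbounded. For every grain size, including single sites, these walls give the critical marker a tail $\mathrm{Prob}(|\mathcal C|>t)=t^{-1+o(1)}$. They also make its moments of order $q>1$ diverge with the correlation length as $\xi^{(q-1)/4}$.

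*Introduction.* A topological insulator (TI) differs from a normal insulator (NI) by an integer, which must jump when disorder drives a quantum phase transition (QPT) between them. The local Chern marker (LCM) [1] resolves this integer in space. Salib and Roy [2] computed it in a disordered square-lattice Chern insulator and found fractal islands of both phases near the QPT. For the TI islands they obtained hull, volume and anomalous dimensions $d_h=1.67\pm0.09$, $d_v=1.84\pm0.11$ and $\eta=0.272\pm0.079$, not far from the values for percolation. Other simulations extract a critical length from LCM correlations [3,4]. In the diluted Haldane model, Oliveira *et al.* [5] found that the islands percolate with the classical exponent, but at a threshold distinct from the QPT. These findings are numerical, and the LCM is a nonlocal function of the disorder that need not even have an infinite-volume limit at criticality. We therefore ask: *what is the exact geometry of the marker at a QPT, and which sites carry the jump of the Chern number?*

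We answer both questions for a solvable family of alloys. The LCM exists at the critical point, and for sufficiently large grains its islands, defined as in Ref. [2], have exactly the exponents of percolation. The jump of the Chern number comes from a vanishing fraction of sites that belong to neither kind of island. We determine the dimension of this set and the critical exponents of the marker distribution that it produces.

The percolation picture of Hall transitions is old [6,7], and it yields exact exponents at the spin quantum Hall transition [8]. Classical criticality has also been proposed at a special point of Chern glasses [9]. It is known as well that the LCM at a sample edge compensates its bulk value [1], and Veiga *et al.* [10] recently computed the corresponding overshoot on a circular domain wall. Our contribution is to control the marker itself in the presence of gapless fractal walls of all sizes.

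*Model.* Take a triangular lattice with unit vectors $\mathbf e_0,\mathbf e_1,\mathbf e_2$ at successive angles of $120^\circ$. Each site has three orbitals $|\mathbf r,j\rangle$, $j\in\mathbb Z_3$. Define

$$B|\mathbf r,j\rangle=|\mathbf r+\mathbf e_{j+1},j+1\rangle,\qquad S|\mathbf r,j\rangle=|\mathbf r,j+1\rangle ,$$

so that $B^3=S^3=1$. Each site has a type $n_{\mathbf r}\in\{0,1\}$, and $n$ is the corresponding diagonal operator. The nearest-neighbor Hamiltonian is

$$H=T^\dagger hT,\qquad h=1+i(B^\dagger-B)+n\left[(i-1)S-(1+i)S^\dagger\right],\tag{1}$$

where $T$ is any invertible $3\times3$ matrix, acting identically on every site. The Fermi energy is zero. The clean crystal is a NI for $n\equiv0$ and a TI with Chern number one for $n\equiv1$, once the axes are suitably oriented. For $T=1$, Eq. (1) is a variant of the kagome Chern insulator [11] with the bonds of some triangles removed.

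The model is solvable because of a factorization. With $A=i(1-n)-inS$,

$$FHJ=1-U,\qquad U=BA,\quad F=\tfrac1{2i}(1+B)(T^\dagger)^{-1},\quad J=T^{-1}(1+A).\tag{2}$$

Read $|\mathbf r,j\rangle$ as a particle arriving at $\mathbf r$ along $\mathbf e_j$. Then $U$ turns it left by $120^\circ$ with amplitude $i$ at NI sites, and right with amplitude $-i$ at TI sites. These are the trajectories of the rotator lattice gas [12], the classical limit of a triangular network model [13]. Each trajectory, or *loop*, is either a triangle of like sites or a *wall* between a TI and a NI cluster. Distinct loops decouple at the Fermi energy. They are coupled at other energies, which also enter the LCM.

*Disorder.* We group the sites into $b\times b$ grains laid like bricks, with successive rows shifted by $b/2$. Here $b$ is even, or $b=1$ for single-site disorder. The grains again form a triangular lattice. Each is independently of TI type with probability $p$. The percolation correlation length is $\xi=|p-\frac12|^{-4/3+o(1)}$ [14,15], and all loops are almost surely finite for every $p$. Averages $\langle\cdot\rangle$ and probabilities are taken over the disorder and over the position of a site within its grain.

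*Topological invariants.* Let $\mathcal P$ project onto negative energies, $\mathcal Q=1-\mathcal P$, and $s=\mathcal Q-\mathcal P$. With positions scaled to unit cell area, the LCM is

$$\mathcal C(\mathbf r)=4\pi\sum_\alpha\mathrm{Im}\langle\alpha|\mathcal PX\mathcal QY\mathcal P|\alpha\rangle=\frac\pi2\sum_\alpha\mathrm{Im}\langle x\psi_\alpha|s|y\psi_\alpha\rangle .\tag{3}$$

The sum runs over the three orbitals at $\mathbf r$, $\psi_\alpha=s|\alpha\rangle$, and $\mathbf x=(x,y)$ is the position measured from $\mathbf r$. The second form follows from $\mathcal{PQ}=0$. It makes sense in infinite volume whenever $\||\mathbf x|\psi_\alpha\|<\infty$. When this norm has a finite second moment, as it does here for $p\ne\frac12$, the mean $\langle\mathcal C\rangle$ is the Chern number [16].

*Phase diagram.* We begin with the existence of the marker and the location of the QPT. All proofs are in the Supplemental Material (SM) below.

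**Theorem 1.** *For every $T$ and $b$ the following hold.*

(a) *For every $p$, including $p=\frac12$, $\mathcal C(\mathbf r)$ is almost surely finite and is the limit of the markers of growing open samples. Its distribution is weakly continuous in $p$.*

(b) *If all sites within distance $D$ of $\mathbf r$ have the same type, then $|\mathcal C(\mathbf r)-n_{\mathbf r}|\le c_kD^{-k}$ for every $k$ and all $D\ge D_k$. The constants do not depend on the rest of the sample.*

(c) *$\langle\mathcal C\rangle=0$ for $p<\frac12$ and $\langle\mathcal C\rangle=1$ for $p>\frac12$.*

Part (b) needs neither a spectral gap nor a mobility gap in the disordered sample. Part (a) implies that the mean of any bounded continuous function of the LCM is continuous at the QPT. The jump in part (c) must therefore come from arbitrarily large values of the marker.

*Fractal analysis.* Following Ref. [2], a TI island is a connected component of the sites with $|\mathcal C-1|\le w$, and a NI island is one of the sites with $|\mathcal C|\le w$. That work uses $w=0.2$. We allow any $0<w<\frac12$.

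**Theorem 2.** *Let $b$ be fixed and larger than a constant $b_0(w,T)$. Each cluster of like grains has its own principal island, which contains the centers of all its grains. All other islands stay within a bounded distance of the walls. An infinite TI (NI) island exists if and only if $p>\frac12$ ($p<\frac12$).*

*At $p=\frac12$, principal islands of either type with diameter in $[R,16R)$ have mean outer perimeter $R^{d_h+o(1)}$ and mean area $R^{d_v+o(1)}$. The pair connectivity of the islands is $G(r)=r^{-\eta+o(1)}$. The exponents are*

$$d_h=\frac74,\qquad d_v=\frac{91}{48},\qquad\eta=\frac5{24}.\tag{4}$$

We next examine the sites that these windows discard. A loop *touches* $\mathbf r$ if it visits $\mathbf r$ or a neighbor of $\mathbf r$. Assign each site to the touching loop of largest diameter, breaking ties by a translation-invariant rule, and call that diameter $\rho(\mathbf r)$. For a wall $\gamma$, let $Q(\gamma)$ be the total marker of its assigned sites. Let $\mathcal A(\gamma)$ be the number of sites that it encloses, and set $\sigma(\gamma)=+1$ ($-1$) if its inner side is TI (NI).

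**Theorem 3.** *For every $T$ and $b$, including $b=1$, the following hold.*

(a) *Area law. The sum of $|Q(\gamma)+\sigma(\gamma)\mathcal A(\gamma)|$ over walls of diameter in $[R,2R)$ has mean $O(R^{-1/500})$ per lattice site, uniformly in $p$.*

(b) *Large walls carry half of the jump on each side:*

$$\lim_{R\to\infty}\ \lim_{p\to\frac12^\pm}\langle\mathcal C\,\mathbf 1_{\rho\ge R}\rangle=\pm\tfrac12 .\tag{5}$$

*At $p=\frac12$, $\langle\mathcal C\,\mathbf 1_{\rho<R}\rangle\to\frac12$ as $R\to\infty$, whereas $\langle|\mathcal C|\rangle=\infty$.*

(c) *For fixed $\epsilon>0$ and $q>1$,*

$$\mathrm{Prob}(|\mathcal C|>t)=t^{-1+o(1)}\qquad(t\to\infty,\ t\le\xi^{1/4-\epsilon}),\tag{6}$$

$$\langle|\mathcal C|^q\rangle=\xi^{(q-1)/4+o(1)}=|p-\tfrac12|^{-(q-1)/3+o(1)}\qquad(p\to\tfrac12).\tag{7}$$

*Moments with $0<q<1$ stay bounded.*

These exponents have a simple origin. A wall of diameter $R$ spreads a total marker of order $R^2$ over $R^{7/4}$ sites. The marker there is of order $R^{1/4}$, and such sites have density $R^{-1/4}$. The proof has to show that the occupied states spread along the wall in this way, although it is coupled to other walls away from the Fermi energy.

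*Discussions.* The marker contains two fractals at the QPT. The islands, of dimension $91/48$, are those observed in Ref. [2]. The large walls, of dimension $7/4$, carry the discontinuity of the Chern number and make the variance of the LCM diverge as $|p-\frac12|^{-1/3}$. Clipping the marker to a fixed range removes the discontinuity altogether. The tail of its histogram is thus a natural quantity to examine in future simulations.

The alloys are fine-tuned. Tunneling between walls vanishes at the Fermi energy, so the correlation length exponent is $4/3$, in place of the value near $2.5$ found for generic disorder [2,5]. We have not solved the uniformly distributed potential disorder of Ref. [2], nor other symmetry classes or dimensions. In particular, the coincidence of the two thresholds need not be generic [5].

One statement does extend to any nearest-neighbor model with gapped TI and NI grains, including the square-lattice Hamiltonian of Ref. [2] with a grainwise two-valued potential. In a sample of size $L$, its islands follow the grain clusters once $b\ge c\ln L$ (SM, Sec. S2). Whether Eq. (6) also holds at the generic quantum Hall critical point remains open.

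## Supplemental Material

Positive constants $c$ may depend on $T$, $b$ and fixed exponents, but not on $p$. Unless stated otherwise, they do not depend on the configuration. We write $O(R^{-\infty})$ for decay faster than every power. We write $\mathsf X\prec\mathsf Y$ if, for each $\epsilon>0$, the bound $\mathsf X\le R^\epsilon\mathsf Y$ fails with probability $O(R^{-\infty})$, uniformly in $p$.

The labels $\alpha,\beta,\mu$ denote basis states. Distances are measured from $\alpha$, the projector onto distances greater than $\ell$ is $\Pi_\ell$, and $\|\psi\|_*=\||\mathbf x|\psi\|$. Write $\mathcal C_\alpha$ for one term of Eq. (3). We repeatedly use

$$|\mathcal C_\alpha|\le c\|\psi_\alpha\|_*^2,\qquad\|\psi\|_*\le c\|\psi\|+c\sum_{\ell=1,2,4,\dots}\ell\,\|\Pi_\ell\psi\|.$$

### S1. Loops and clean phases

Let $\mathfrak c(V)=i(1-V)(1+V)^{-1}$. The identity $(1+V)(1-V+V^2)=1+V^3$ gives

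$$\mathfrak c(B)=i(B^\dagger-B),\qquad\mathfrak c(i)=1,\qquad\mathfrak c(-iS)=1+(i-1)S-(1+i)S^\dagger .$$

Hence $h=\mathfrak c(A)+\mathfrak c(B)$ and $(1+B)h(1+A)=2i(1-BA)$, which is Eq. (2). Both $F$ and $J$ are bounded with bounded inverses. The operator $J$ is on-site, while $F$ has range one and does not depend on the configuration.

Each directed bond has a counterclockwise triangle on its left and a clockwise one on its right. At a NI site the trajectories cut off the corners of the three counterclockwise triangles. At a TI site they cut off those of the three clockwise ones. They are therefore disjoint simple curves, with TI sites on their left and NI sites on their right. Apart from triangles of like sites, each follows one percolation hull and visits exactly the endpoints of the bonds crossed by that hull. Its length is between one and two times the number of these bonds.

A simple closed curve turns by $\pm2\pi$, so its numbers of left and right turns differ by three. As in the Kac–Ward method [17], this fixes the total phase: $U^N=\pm i$ on a loop of length $N$. On that loop,

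$$(1-U)^{-1}=(1-U^N)^{-1}\sum_{t=0}^{N-1}U^t\tag{S1}$$

has entries of modulus $1/\sqrt2$ and norm at most $N$. Thus $H^{-1}=J(1-U)^{-1}F$ preserves finite support when all loops are finite, which we assume from now on. In particular, $H$ has dense range and no zero mode. It is gapped if the loop lengths are bounded, as in both clean crystals.

Deforming $T$ to $1$ through invertible matrices preserves these gaps. For $n\equiv0$ the result is a sum of isolated triangles, with Chern number zero. Now take a straight wall along a lattice direction, with conserved momentum $k$. The wall gives one cycle of $U(k)$, whose total phase is a constant times $e^{\pm ik}$. Hence $H(k)$ has a kernel at exactly one momentum $k_0$. This kernel is one-dimensional, and $\|H(k)^{-1}\|\asymp|k-k_0|^{-1}$. Exactly one edge band therefore crosses zero, with nonzero velocity. By bulk-edge correspondence [18], the crystal $n\equiv1$ has Chern number $\pm1$.

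### S2. Locality and a sum rule

**Lemma 1.** *Let $H'$ range over nearest-neighbor Hamiltonians of uniformly bounded norm that agree with $H$ within distance $D$ of $\alpha$. Then $\mathcal C_\alpha$ is finite, and $\mathcal C'_\alpha\to\mathcal C_\alpha$ uniformly in $H'$ as $D\to\infty$. If $H$ is clean, the error is $O(D^{-\infty})$.*

*Proof.* Fix $k\ge4$. By Sec. S1, $|\alpha\rangle=H^k\phi$ with $\phi$ finitely supported. For large $D$ we also have $|\alpha\rangle=H'^k\phi$. Hence $\psi'_\alpha=f(H')\phi$, where $f(E)=E^k\,\mathrm{sgn}E$.

The $(k-1)$th derivative of $f$ is Lipschitz. By Jackson's theorem [19], there are polynomials $f_m$ of degree $m$ with $|f-f_m|\le cm^{-k}$ on a fixed interval containing the spectra. The vector $f_m(H')\phi$ lies within distance $m$ of the support of $\phi$. For large $D$ and $m\le D/2$, it equals $f_m(H)\phi$. With constants depending on $\phi$, we obtain

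$$\|\Pi_\ell\psi'_\alpha\|\le c\ell^{-k},\qquad\|\psi'_\alpha-\psi_\alpha\|\le cD^{-k},\qquad\|\psi'_\alpha-\psi_\alpha\|_*\le cD^{1-k}.$$

The middle bound, applied to each basis state, shows that $s'\to s$ strongly. Equation (3) then gives the convergence. In a clean crystal the constants are the same for all basis states. Expanding $y\psi_\alpha$ in those within distance $D/2$ gives $\|(s'-s)y\psi_\alpha\|\le cD^{1-k}$, and hence the rate. ∎

For a general gapped crystal $H$ and a sample $H'$ of size $L$, take instead the odd polynomial $g(E)\propto\int_0^E(1-u^2/E_0^2)^m\,du$. Here $E_0$ bounds the norms, $g(E_0)=1$, and $m=\lfloor D/8\rfloor$. Since $(\mathrm{sgn}-g)^2\le1-g^2$,

$$\|(s'-g(H'))|\alpha\rangle\|^2\le1-\|g(H')|\alpha\rangle\|^2=1-\|g(H)|\alpha\rangle\|^2\le ce^{-D/c}.$$

The same argument now gives $|\mathcal C'_\alpha-\mathcal C_\alpha|\le cL^2e^{-D/c}$. With the geometric part of the proof of Theorem 2, this justifies the condition $b\ge c\ln L$ in the main text.

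**Lemma 2.** *If $n_{\mathbf r}$ equals a constant $n_\infty$ outside a finite set, then $\sum_{\mathbf r}[\mathcal C(\mathbf r)-n_\infty]=0$.*

*Proof.* We use Kitaev's antisymmetric three-point function [20], $t_{\alpha\beta\mu}=\mathrm{Im}(s_{\alpha\beta}s_{\beta\mu}s_{\mu\alpha})$. Equation (3) becomes

$$\mathcal C_\alpha=\frac\pi4\sum_{\beta,\mu}t_{\alpha\beta\mu}\,(\mathbf r_\alpha\times\mathbf r_\beta+\mathbf r_\beta\times\mathbf r_\mu+\mathbf r_\mu\times\mathbf r_\alpha).$$

Both $H$ and the clean Hamiltonian are gapped, so their resolvents decay exponentially [21]. By the resolvent identity, $t-t^{\rm clean}$ decays exponentially in all three positions. We may therefore sum each cross product first over the index absent from it. That sum vanishes because $s^2=1$. ∎

### S3. Lengths of walls

We use the following facts about site percolation on the triangular lattice [14,15,22,23]. Let $\pi_j(\ell)$ be the probability of $j$ arms of alternating type reaching distance $\ell$.

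- Up to any fixed multiple of $\xi$, crossings and circuits of fixed shape have probability bounded below. These are the Russo–Seymour–Welsh (RSW) bounds.
- On the same scales, arm probabilities are quasi-multiplicative. Arms can be given prescribed landing intervals and extended along corridors at the cost of a constant factor.
- On these scales, $\pi_1=\ell^{-5/48+o(1)}$, $\pi_2=\ell^{-1/4+o(1)}$ and $\pi_4=\ell^{-5/4+o(1)}$. The critical two-point function is comparable to $\pi_1^2$.
- A minority cluster reaches distance $\ell\ge\xi$ with probability at most $ce^{-\ell/(c\xi)}$.

Every wall borders a minority cluster. Consequently, for all $p$,

$$\mathrm{Prob}(\rho\ge R)\le c\min\{R^{-1/4+\epsilon},\,e^{-R/(c\xi)}\}.\tag{S2}$$

Nolin and Werner [24] proved that an interface has length $R^{7/4+o(1)}$ in probability. We need a version with much smaller failure probability.

**Lemma 3.** *Fix $\epsilon>0$. Outside an event of probability $O(R^{-\infty})$, the following hold within distance $10R$ of a given site.*

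(a) *Every loop of diameter at most $2R$ has length at most $R^{7/4+\epsilon}$.*

(b) *Every arc whose endpoints are $R$ apart has length at least $R^{7/4-\epsilon}$.*

*Proof.* It suffices to treat hulls on the lattice of grains.

(a) Suppose that bonds $z_1,\dots,z_k$ lie on one hull. Let $d_i$ be one plus the distance from $z_i$ to the nearest other bond in the list. Disjoint disks of radii proportional to $d_i$ each contain two arms. The probability is thus at most $c\prod_id_i^{-a}$, with $a=1/4-\epsilon/2$.

With consistent tie breaking, the nearest-neighbor relation forms a forest in which each edge is used at most twice. Since $2a<2$, summing over positions from the leaves inward gives $cR^{(2-a)k}$. This bounds the $k$th moment of the length. Markov's inequality with large $k$ proves (a).

(b) Put $m=R^{1-\epsilon/4}$. If $m>\xi$, the claim follows from Eq. (S2), so assume $m\le\xi$. The arc contains a subarc crossing a strip of width $R/2$ parallel to a lattice direction. There are $O(R^2)$ choices of its first bond and direction. Fix one, call that direction upward, and reveal sites as the hull meets them. Stop if it exits through the bottom.

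Condition on the exploration up to its first visit to height $jm$, where $j\ge2$. Everything above the tip is unexplored. Below the tip, the explored curve divides the strip into two parts and presents TI sites to one and NI sites to the other.

Consider the bonds within $m/10$ of the point $m/2$ above the tip. Let $Z$ count those that have a TI arm to the TI side of the curve and a NI arm to its NI side, both within distance $m$ of the tip. Each such pair of arms separates the tip from height $(j+1)m$ and can be crossed only at its bond. Reaching that height therefore takes at least $Z$ steps.

A given bond is counted with probability at least $\pi_2(m)/c$. To see this, land its two arms to its left and right at distance $m/5$. Then extend them in opposite senses around the circle of radius $m/2$ about the tip until they meet the explored curve. The two corridors use disjoint unexplored sites, so the extension costs a constant factor. Thus $\langle Z\rangle\ge m^{7/4-o(1)}$.

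Two bonds at distance $d$ are both counted with probability at most $c\pi_2(d/3)^2$. Hence $\langle Z^2\rangle\le m^{7/2+o(1)}$. By the Paley–Zygmund inequality, $Z\ge\langle Z\rangle/2>R^{7/4-\epsilon}$ with conditional probability at least $m^{-o(1)}$. A short arc must pass quickly through all of the order $R^{\epsilon/4}$ levels. This has probability at most $(1-m^{-o(1)})^{R^{\epsilon/4}/c}=O(R^{-\infty})$. ∎

### S4. Tails of the projector

For real $\lambda\ne0$, Eq. (2) gives

$$\mathcal G(\lambda)=(H+i\lambda)^{-1}=JM^{-1}F,\qquad M=1-U+i\lambda K,\qquad K=FJ .$$

The operator $K$ has range one, and $s=\pi^{-1}\int\mathcal G\,d\lambda$ with symmetric limits. For $|\lambda|\le2\|H\|$ we claim

$$\|M^{-1}\|\le\frac c{|\lambda|},\quad\|M^{-1}(1-U)\|\le c,\quad\|M^{-1}|\alpha\rangle\|\le\frac c{|\lambda|^{1/2}},\quad|\langle\beta|M^{-1}|\alpha\rangle|\le c .\tag{S3}$$

The first bound holds because $H$ is Hermitian. The second follows from $M^{-1}(1-U)=1-i\lambda M^{-1}K$.

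For the third, set $m=\lceil1/|\lambda|\rceil$ and write $|\alpha\rangle=(1-U)f+g$. If the loop of $\alpha$ has length at most $m$, use Eq. (S1) and $g=0$. Otherwise take

$$f=\sum_{t=0}^{m-1}\Big(1-\frac tm\Big)U^t|\alpha\rangle,\qquad g=\frac1m\sum_{t=1}^mU^t|\alpha\rangle .$$

In both cases $\|f\|_\infty\le1$, $\|f\|\le m^{1/2}$ and $\|g\|\le m^{-1/2}$. The first two bounds now give the third.

For the fourth, write similarly $|\beta\rangle=(1-U^\dagger)f+g$ and put $u=M^{-1}|\alpha\rangle$. Each term of $\langle\beta|u\rangle=\langle f|\alpha\rangle-i\lambda\langle f|Ku\rangle+\langle g|u\rangle$ is bounded.

Next, suppose that $v$ has bounded $\ell^1$ norm and lies on loops of total length $N$, all within distance $\ell$. With $f=(1-U)^{-1}v$ we have $M^{-1}v=f-i\lambda M^{-1}Kf$. Since $\Pi_\ell f=0$ and $\|f\|_1\le cN$,

$$\|\Pi_\ell M^{-1}v\|\le cN|\lambda|^{1/2}.\tag{S4}$$

**Lemma 4.** *In every configuration, with $\lambda_\ell=\ell^{-9/10}$,*

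$$\Pi_\ell\psi_\alpha=\frac1\pi\int_{-\lambda_\ell}^{\lambda_\ell}\Pi_\ell\,\mathcal G(\lambda)|\alpha\rangle\,d\lambda+O(\ell^{-\infty}).\tag{S5}$$

*Outside an event of probability $O(\ell^{-\infty})$, the same holds with $\lambda_\ell=\ell^{-7/4+\epsilon}$.*

*Proof.* We adapt the Combes–Thomas argument [21] to the loops. Define a path metric $d_\lambda$ on basis states. A step along a loop costs $|\lambda|$, and a jump between any two states on equal or neighboring sites costs $1$.

If $\varphi$ is bounded and 1-Lipschitz in this metric, then $\|e^{\kappa\varphi}Me^{-\kappa\varphi}-M\|\le c\kappa|\lambda|$ for $\kappa\le1$. Indeed, $\varphi$ changes by at most $|\lambda|$ under $U$, and $K$ already carries a factor $\lambda$. For small fixed $\kappa$, Eq. (S3) and a Neumann series give $\|e^{\kappa\varphi}M^{-1}e^{-\kappa\varphi}\|\le c/|\lambda|$. Therefore

$$\|\Pi_\ell\,\mathcal G|\alpha\rangle\|\le c|\lambda|^{-1}e^{-\kappa d},$$

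where $d$ is the least cost of reaching distance $\ell$ from $\alpha$. We always have $d\ge|\lambda|\ell/c$, which handles $|\lambda|\ge\ell^{-9/10}$.

A path of cost below $\ell^{\epsilon/4}$ has fewer than $\ell^{\epsilon/4}$ jumps. To reach distance $\ell$, it must contain an arc whose endpoints are $\ell^{1-\epsilon/4}/c$ apart. By Lemma 3(b), outside an exceptional event that arc has at least $\ell^{7/4-3\epsilon/4}$ steps. For $|\lambda|\ge\ell^{-7/4+\epsilon}$ it costs at least $\ell^{\epsilon/4}$. Hence $d\ge\ell^{\epsilon/4}$.

Finally, the range $|\lambda|>2\|H\|$ contributes an exponentially small amount, by expansion in $H/\lambda$. ∎

Let $N_\alpha$ be the total length of the loops touching the site of $\alpha$. These loops contain the support of $F|\alpha\rangle$. Inserting Eqs. (S3) and (S4) in Eq. (S5) gives, outside the exceptional event,

$$\|\Pi_\ell\psi_\alpha\|\le\ell^{-7/8+\epsilon},\qquad\|\Pi_\ell\psi_\alpha\|\le N_\alpha\,\ell^{-21/8+2\epsilon}\quad(\ell\ge\rho+c).\tag{S6}$$

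We sum over dyadic $\ell$, use the trivial bound for $\ell<R^\epsilon$, and apply Lemma 3(a). For $1\le\ell\le cR$ this yields

$$\|(1-\Pi_\ell)\psi_\alpha\|_*\prec\ell^{1/8},\qquad\|\psi_\alpha\|_*\mathbf 1_{\rho\le2R}\prec R^{1/8},\qquad|\mathcal C|\mathbf 1_{\rho\le2R}\prec R^{1/4}.\tag{S7}$$

The choice $\lambda_\ell=\ell^{-9/10}$, together with $N_\alpha\le c\rho^2$, gives bounds valid in every configuration:

$$\|\psi_\alpha\|_*\le c\rho^2,\qquad|\mathcal C|\le c\rho^4.\tag{S8}$$

### S5. Isolating one wall

Let $\gamma$ be a wall of diameter in $[R,2R)$ near the origin. In this section primes refer to the configuration with $\gamma$ as its only wall: all enclosed sites take its inner type, and all other sites its outer type. The sites visited by $\gamma$ are unchanged. Thus $J,K,M$ agree with $J',K',M'$ on vectors supported on $\gamma$. Lemma 3 holds for the primed configuration whenever it holds for the original one, and so do the estimates of Sec. S4.

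Call a loop *long* if its diameter is at least $\sqrt R$. Other loops have length at most $cR$. A *contact* is a site touched by two long loops. We call $\gamma$ *good* if it touches at most $R^{3/2}$ contacts.

**Lemma 5.** *If $\gamma$ is good and touches a site $\mathbf r$ that is not a contact, then $|\mathcal C(\mathbf r)-\mathcal C'(\mathbf r)|\prec R^{1/4-1/448}$.*

*Proof.* We compare in turn the resolvents, the vectors $\psi_\alpha$ and the markers.

Take $\alpha$ at $\mathbf r$, and let $v=\mathbf 1_\gamma F|\alpha\rangle$. The rest of $F|\alpha\rangle$ lies on short loops in both configurations. By Eq. (S4), it contributes at most $cR|\lambda|^{1/2}$ beyond distance $\sqrt R+c$.

Put $u'=M'^{-1}v$ and $u=\mathbf 1_\gamma u'$. By Eq. (S3), $\|u'\|\le c|\lambda|^{-1/2}$ and $\|u'\|_\infty\le c$. Off $\gamma$, all primed loops are triangles and $(1-U')u'=-i\lambda K'u'$. Hence

$$\|u'-u\|\le c|\lambda|^{1/2}.\tag{S9}$$

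Now $M^{-1}v-u=M^{-1}z$, where $z=v-Mu=v-M'u$. On $\gamma$ we have $z=i\lambda K'(u'-u)$, and off $\gamma$ we have $z=-i\lambda Ku$. We split $z$ into three parts.

- The part on $\gamma$ has norm at most $c|\lambda|^{3/2}$. It contributes at most $c|\lambda|^{1/2}$ to $\|M^{-1}z\|$.
- The part on short loops has norm at most $c|\lambda|^{1/2}$. By Eq. (S1) and the second bound in Eq. (S3), it contributes at most $cR|\lambda|^{1/2}$.
- The part on other long loops has at most $cR^{3/2}$ entries, each bounded by $c|\lambda|$. It contributes at most $cR^{3/4}$.

For $\ell\ge\sqrt R+c$ we conclude that

$$\|\Pi_\ell(\mathcal G-\mathcal G')|\alpha\rangle\|\le c\big(R|\lambda|^{1/2}+R^{3/4}\big).$$

Use this in Eq. (S5) for dyadic $\ell\ge R_1=R^{6/7}$, and use Eq. (S7) below $R_1$. The result is

$$\|\psi_\alpha-\psi'_\alpha\|_*\prec R_1^{1/8}+RR_1^{-13/8}+(R/R_1)^{3/4}\prec R^{3/28}.\tag{S10}$$

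Replacing $\psi_\alpha$ by $\psi'_\alpha$ in Eq. (3) thus causes an error $\prec R^{1/8+3/28}=R^{1/4-1/56}$.

It remains to bound $\mathrm{Im}\langle x\psi'_\alpha|\Delta|y\psi'_\alpha\rangle$, where $\Delta=s-s'$. Let $\Gamma$ be the set of states on sites touched by $\gamma$, so that $|\Gamma|\prec R^{7/4}$. Outside $\Gamma$ and beyond a fixed distance, $\mathcal G'|\alpha\rangle$ has norm at most $c|\lambda|^{1/2}$, by Eqs. (S4) and (S9). Equation (S5) then shows that the part of $\psi'_\alpha$ outside $\Gamma$ has bounded $*$-norm.

Set $R_2=R^{55/56}$ and $\chi=\mathbf 1_\Gamma\Pi_{R_2}\psi'_\alpha$. By Eq. (S7), replacing $\psi'_\alpha$ by $\chi$ causes an error $\prec(RR_2)^{1/8}$. Since $\Delta$ is Hermitian, the imaginary part involves only the combination $x_\beta y_\mu-y_\beta x_\mu$, whose modulus is at most $|\mathbf x_\beta||\mathbf x_\beta-\mathbf x_\mu|$. The Cauchy–Schwarz inequality gives

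$$|\mathrm{Im}\langle x\chi|\Delta|y\chi\rangle|\le\|\chi\|_*\|\chi\|\Big(\sum_{\beta,\mu\in\Gamma}|\mathbf x_\beta-\mathbf x_\mu|^2|\Delta_{\beta\mu}|^2\Big)^{1/2}.$$

If $\beta$ is not at a contact, its row of the sum is $\prec R^{3/14}$, by Eq. (S10) centered at $\beta$. At a contact its row is $\prec R^{1/4}$, by the first bound in Eq. (S7). The whole sum is therefore $\prec R^{7/4+3/14}+R^{3/2+1/4}\prec R_2^2$.

Also $\|\chi\|_*\prec R^{1/8}$, and $\|\chi\|\prec R_2^{-7/8}$ by Eq. (S6). The right side is thus $\prec(RR_2)^{1/8}=R^{1/4-1/448}$. ∎

### S6. Proofs of the theorems

*Theorem 1.* Lemma 1 gives existence, the limit of open samples, and part (b). For continuity, give each grain an independent uniform number in $[0,1]$ and make it TI when that number is below $p$. As $p'\to p$, the two configurations almost surely agree on growing disks. By Lemma 1, the markers converge almost surely.

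For (c), let $n_\infty$ be the majority type, and reset all sites outside a box of size $L$ to that type. Minority clusters only shrink. By Eq. (S8), the modified marker at each site is therefore dominated by an integrable variable that does not depend on $L$.

Now average the sum rule of Lemma 2. By part (b), the sites outside the box contribute $O(L)$. Deep inside the box, the mean modified marker converges to the original one, by Lemma 1 and dominated convergence. Dividing by $L^2$ gives $\langle\mathcal C\rangle=n_\infty$. ∎

*Theorem 2.* Choose $D$ so that the error in Theorem 1(b) is at most $w$, and let $b$ exceed a large multiple of $D$. Every TI site farther than $D$ from all NI sites lies in a TI island. Since $w<\frac12$, every site of a TI island lies within $D$ of a TI site.

Adjacent bricks share a side of length at least $b/2$, while nonadjacent ones are a distance of order $b$ apart. Each TI island thus stays near a single TI cluster. That cluster, with a strip of width $cD$ removed along its walls, is connected and lies in one island, its principal island.

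The areas of this island and its cluster agree up to constant factors, and their diameters differ by a bounded amount. The outer boundary of the island goes around a collar of bounded width along the outer wall. Its length is therefore comparable to that of the wall. The same reasoning applies to NI islands.

It remains to apply Sec. S3 at $p=\frac12$. Clusters of diameter in $[R,16R)$ have number density of order $R^{-2}$. The lower bound follows from RSW, and the upper bound from the van den Berg–Kesten inequality for disjoint crossings. They occupy a fraction of order $\pi_1(R)$ of the sites, where the lower bound comes from surrounding one arm by a circuit of opposite type. Their mean area is thus of order $R^2\pi_1(R)=R^{91/48+o(1)}$.

Their outer walls have length $R^{7/4+o(1)}$ by Lemma 3. Finally, $G(r)\asymp\pi_1(r)^2=r^{-5/24+o(1)}$. ∎

*Theorem 3(a).* Apply Lemma 2 to the configuration with $\gamma$ as its only wall. It gives $\sum_{\mathbf r}[\mathcal C'(\mathbf r)-n'_{\mathbf r}]=-\sigma\mathcal A$. At a site not touched by $\gamma$ and at distance $d$ from it, the summand has modulus at most $cd^{-3}$, by Theorem 1(b) and Eq. (S8). If $N$ is the length of $\gamma$, it follows that

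$$\sum_{\mathbf r\text{ touched by }\gamma}\mathcal C'(\mathbf r)=-\sigma(\gamma)\mathcal A(\gamma)+O(N).$$

We compare the left side with $Q(\gamma)$ and estimate the mean errors per lattice site.

By Eq. (S2), sites touched by walls of diameter in $[R,2R)$ have density at most $R^{-1/4+o(1)}$. This bounds the $O(N)$ term. Sites covered by Lemma 5 are assigned to $\gamma$, and they contribute at most $R^{-1/448+o(1)}$.

A contact on such a wall has four alternating arms up to a distance of order $\sqrt R$, followed by two arms up to a distance of order $R$. These contacts therefore have density at most $R^{-5/8-1/8+o(1)}$. For $R>\xi$, one stops the arms at $\xi$ and combines the result with Eq. (S2).

A wall that is not good touches $\prec R^{7/4}$ sites, of which more than $R^{3/2}$ are contacts. The sites touched by such walls thus have density at most $R^{1/4}R^{-3/4+o(1)}$. At these sites and at contacts, both $|\mathcal C'|$ and the contribution to $Q(\gamma)$ are $\prec R^{1/4}$, by Eq. (S7). Together they contribute at most $R^{-1/4+o(1)}$.

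The exceptional events contribute $O(R^{-\infty})$, by Eq. (S8). The total is $O(R^{-1/500})$. ∎

*Theorem 3(b).* Write $\gamma\circ\mathbf r$ if $\gamma$ encloses $\mathbf r$. By translation invariance, summing enclosed areas per site is the same as counting the walls around a given site. For $p\ne\frac12$, summing part (a) over dyadic scales gives

$$\langle\mathcal C\,\mathbf 1_{\rho\ge R}\rangle=-\Big\langle\sum_{\gamma\circ\mathbf r,\ \mathrm{diam}\,\gamma\ge R}\sigma(\gamma)\Big\rangle+O(R^{-1/500}).$$

We also have $n_{\mathbf r}=n_\infty+\sum_{\gamma\circ\mathbf r}\sigma(\gamma)$ and $\langle\mathcal C\rangle=n_\infty$. Therefore

$$\langle\mathcal C\,\mathbf 1_{\rho<R}\rangle=p-\Big\langle\sum_{\gamma\circ\mathbf r,\ \mathrm{diam}\,\gamma<R}\sigma(\gamma)\Big\rangle+O(R^{-1/500}).$$

The last average is a polynomial in $p$. It vanishes at $p=\frac12$, because exchanging the two types reverses every $\sigma$. The left side is continuous in $p$, by the coupling used for Theorem 1 and by Eq. (S8). This proves Eq. (5) and the critical limit $\frac12$.

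For $1\ll R\le\xi$, RSW gives nested circuits of opposite types around $\mathbf r$ with probability bounded below. Between them lies a wall of diameter in $[R,16R)$. Weighting each wall by $-\sigma$ in part (a) shows that

$$\langle|\mathcal C|\,\mathbf 1_{R\le\rho<16R}\rangle\ge1/c.\tag{S11}$$

At $p=\frac12$ there are infinitely many disjoint such ranges, so $\langle|\mathcal C|\rangle=\infty$. ∎

*Theorem 3(c).* For any small $\delta>0$, Eq. (S7) gives

$$\mathrm{Prob}(|\mathcal C|>t)\le\mathrm{Prob}(\rho>t^{4-\delta})+O(t^{-\infty}).$$

With Eq. (S2), this is the upper bound in Eq. (6). Integrating it gives the upper bound in Eq. (7) and the boundedness of the moments with $q<1$.

For the lower bounds, the event in Eq. (S11) has probability at most $R^{-1/4+o(1)}$. Sites with $|\mathcal C|\le R^{1/4-\delta}$ therefore contribute $o(1)$ to that average. The remaining sites satisfy $|\mathcal C|\prec R^{1/4}$, and exceptional events are negligible by Eq. (S8). Hence

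$$\mathrm{Prob}\big(|\mathcal C|>R^{1/4-\delta}\big)\ge R^{-1/4-o(1)}\qquad(1\ll R\le\xi).$$

Choosing $R^{1/4-\delta}=t$ and letting $\delta\to0$ completes Eq. (6). Choosing $R=\xi$ completes Eq. (7). ∎
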